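\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\BB{\mathcal{B}}
\def\XX{\mathcal{X}}
\def\MM{\overline{\mathcal{M}}}
\def\Q{Q^{\vee}}
\def\ag{\mathcal{G}r}
\def\bl{\bullet}
\def\ol{\overline}
\def\QH{\mathsf{QH}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\pt}{pt}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Peterson-Lam-Shimozono's theorem via simple reflections]{A short proof of Peterson-Lam-Shimozono's theorem via simple reflections}
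\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Peterson-Lam-Shimozono's theorem provides a ring homomorphism, explicit on Schubert classes, from the equivariant homology of the affine Grassmannian of $G$ to the localized equivariant quantum cohomology of $G/P$. We prove it over the integers and for all $P$ at once. To each affine simple reflection we attach a two-term operator on quantum cohomology, and we check that it commutes with quantum multiplication by $c_1^T(G/P)$. That multiplication has distinct eigenvalues, so the theorem follows by linear algebra. The only curve count needed is the one behind the quantum Chevalley formula, and we include it.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{1}
Fix a complex algebraic group $G$ which is simple and simply connected, with maximal torus $T$, Borel subgroup $B$ and affine Grassmannian $\ag$. Two rings with Schubert bases are attached to these data: the Pontryagin ring $H^T_{\bl}(\ag)$, with classes $\xi_{wt_\lambda}$, and the quantum cohomology ring $QH_T^{\bl}(G/B)$, with classes $q^{\eta}\sigma_v$. The following relation between them was stated by Peterson \cite{Peter} and first proved by Lam and Shimozono \cite{LS}. The notation is explained in Section \ref{2}.

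\begin{theorem}\label{main}
The $H_T^{\bl}(\pt)$-linear map
\[
\Phi: H^T_{-\bl}(\ag)\to QH_T^{\bl}(G/B)[q_i^{-1}\mid i\in I],\qquad \xi_{wt_\lambda}\mapsto q^{\lambda}\sigma_w\quad (wt_\lambda\in W_{af}^-),
\]
is a homomorphism of graded algebras.
\end{theorem}

It is the case $P=B$ of the next theorem, which has the same history.

\begin{theorem}\label{P}
For every parabolic subgroup $P\supseteq B$, the $H_T^{\bl}(\pt)$-linear map
\[
\Phi: H^T_{-\bl}(\ag)\to QH_T^{\bl}(G/P)[q_i^{-1}\mid i\in I\setminus I_P]
\]
given for $wt_\lambda\in W_{af}^-$ by
\[
\Phi(\xi_{wt_\lambda})=
\begin{cases}
q^{\lambda+\Q_P}\sigma_{wW_P} & \text{if } wt_\lambda\in (W^P)_{af},\\
0&\text{otherwise}
\end{cases}
\]
is a homomorphism of graded algebras.
\end{theorem}

The purpose of this paper is to give a direct proof of Theorem \ref{P}. The affine Weyl group acts on $H^T_{\bl}(\ag)$, and the translation $t_\mu$ acts as multiplication by the class of the fixed point $t^\mu$. These classes form a basis after localization, so it is enough to see that $\Phi$ turns $t_\mu$ into a quantum multiplication. This takes three steps.
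\begin{enumerate}
\item $\Phi$ turns each simple reflection $s_i$ into an explicit operator $r_i$ (Lemma \ref{intertwine}).
\item Each $r_i$ commutes with quantum multiplication by $c_1^T(G/P)$ (Proposition \ref{commute}).
\item A linear operator with this property is a quantum multiplication (Lemma \ref{centralizer}).
\end{enumerate}
The second step is the main one. It comes down to the fact that $s_i$ permutes all positive affine roots but one.

\begin{remark}
The earlier proofs are of two kinds. Lam and Shimozono \cite{LS}, and Leung and Li \cite{LL} for $P=B$, establish a Chevalley formula in $H^T_{\bl}(\ag)$ and then invoke Mihalcea's characterization of the quantum product \cite{M}. In \cite{LS} this takes Peterson's subalgebra of the nil-Hecke ring, the Bruhat order on superregular elements and, for $P\neq B$, the Peterson-Woodward comparison formula. We need none of these, and we never multiply two affine Schubert classes.

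Chow \cite{Chow} instead builds a homomorphism by counting sections of $G/P$-bundles over $\PP^1$, and evaluates it by proving that the moduli spaces are regular. Chan, Chan and Lam \cite{CCL} give a much shorter evaluation, valid for reductive groups, on the basis of their theory of shift operators. Chan, Chan, Chow and Lam \cite{CCCL} obtain the theorem as a limit of a result about shift operators for $T^*(G/P)$. These proofs give $\Phi$ an enumerative meaning, which we do not address. They rely on virtual classes of spaces of sections and on the composition law for Seidel or shift operators, whereas the present proof uses neither.
\end{remark}

\begin{remark}
The operators $r_i$ are not new, and the idea of letting the affine nil-Hecke ring act on both sides is Peterson's \cite{Peter}. For $i\ne 0$ they give the left Weyl group action, studied in \cite{MNS}. The affine action appears in \cite{GK} for Grassmannians; it is constructed from shift operators in \cite{GMP} and computed on Schubert classes in \cite{CCCL}. Closest to our strategy is Kato's work in $K$-theory \cite{Kato}, which compares $\ag$ with the semi-infinite flag manifold using the fact that line bundles act by endomorphisms of a nil-Hecke module. Our contribution is to observe that the commutation can be checked in a few lines on $QH_T^{\bl}(G/P)$ itself, and that nothing more is required, not even the braid relations for the $r_i$. The sources of the individual steps are indicated where they occur.
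\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{2}
\subsection{Some notations}\label{2a}
We write $R\supset R^+\supset\{\alpha_i\}_{i\in I}$ for the roots, positive roots and simple roots determined by $T\subset B$, and $B^-$ for the opposite Borel subgroup. The Weyl group is $W$, the coroot lattice is $\Q$ and the highest root is $\theta$. For the Levi subgroup of $P$ we use $R_P^+$, $I_P$, $W_P$ and $\Q_P$. The ring $S:=H_T^{\bl}(\pt;\ZZ)$ is the symmetric algebra of the weight lattice, a character being identified with its first Chern class. Let $F$ be its fraction field.

The group $W_{af}:=W\ltimes\Q$ acts on $\Q\otimes\RR$ by $wt_\lambda(p)=w(p+\lambda)$. On weights, on $S$ and on $F$ it acts through its quotient $W$. An \emph{affine root} is a function $\beta=\alpha+k$ on $\Q\otimes\RR$ with $\alpha\in R$ and $k\in\ZZ$. Its zero set is a \emph{wall}, its reflection is $s_\beta=s_\alpha t_{k\alpha^\vee}$, and we put $\beta^\vee:=\alpha^\vee$. It is \emph{positive} if $k>0$, or if $k=0$ and $\alpha\in R^+$. Put $I_{af}:=I\sqcup\{0\}$ and
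\[
\alpha_0:=-\theta,\qquad \beta_0:=\alpha_0+1,\qquad \beta_i:=\alpha_i\quad(i\in I).
\]
The reflections $s_i:=s_{\beta_i}$, $i\in I_{af}$, are the Coxeter generators of $W_{af}$, and $s_i$ permutes the positive affine roots other than $\beta_i$.

Choose a point $a$ inside the fundamental alcove. For $x=wt_\lambda$ and $\gamma\in R^+$, consider the alcove coordinate (cf.\ \cite{Shi})
\begin{equation}\label{coord}
n_\gamma(x):=\lfloor\gamma(x^{-1}a)\rfloor=
\begin{cases}
-\pair{\gamma}{\lambda}&\text{if } w\gamma>0,\\
-\pair{\gamma}{\lambda}-1&\text{if } w\gamma<0.
\end{cases}
\end{equation}
The length of $x$ is the number of walls between $a$ and $x^{-1}a$, and $x$ belongs to the set $W_{af}^-$ of shortest representatives for $W_{af}/W$ exactly when $x^{-1}a$ is dominant. That is (see \cite[Section 3]{LS}),
\begin{equation}\label{length}
\ell(x)=\sum_{\gamma\in R^+}|n_\gamma(x)|,\qquad W_{af}^-=\{x\mid n_\gamma(x)\geqslant 0\text{ for all }\gamma\in R^+\}.
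\end{equation}
The set $(W^P)_{af}$ consists of those $wt_\lambda$ such that, for every $\gamma\in R_P^+$, the number $\pair{\gamma}{\lambda}$ is $0$ if $w\gamma>0$ and $-1$ if $w\gamma<0$. Equivalently,
\begin{equation}\label{WPaf}
(W^P)_{af}=\{x\mid n_\gamma(x)=0\text{ for all }\gamma\in R_P^+\}.
\end{equation}

\begin{lemma}\label{wall}
Let $x=wt_\lambda\in W_{af}$ and $i\in I_{af}$. Write $w^{-1}\alpha_i=\epsilon\gamma$ with $\epsilon=\pm1$ and $\gamma\in R^+$. Then $n_\gamma(s_ix)=n_\gamma(x)-\epsilon$, and the other coordinates of $x$ and $s_ix$ agree.
\end{lemma}
\begin{proof}
The only wall between $x^{-1}a$ and $x^{-1}s_ia$ is the zero set of $\beta_i\circ x$. This function has linear part $\epsilon\gamma$. It is positive at the first point and negative at the second.
\end{proof}

\subsection{Flag varieties}\label{2b}
For $v\in W/W_P$, let $y_v\in G/P$ be the corresponding $T$-fixed point, and let $\sigma_v,\sigma^v\in H_T^{\bl}(G/P)$ be the classes of $\ol{B^-y_v}$ and $\ol{By_v}$. These are dual $S$-bases. The codimension of the first variety and the dimension of the second are both
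\[
\ell(v)=\#\{\gamma\in R^+\setminus R_P^+\mid w\gamma<0\},\qquad\text{for any } w\in v.
\]
We identify $H_2(G/P)$ with $\Q/\Q_P$, on which $W_P$ acts trivially. Put
\[
\rho_P:=\sum_{\gamma\in R^+\setminus R_P^+}\gamma,\qquad D:=c_1^T(G/P).
\]
The number $\pair{\rho_P}{\gamma^\vee}$ is zero for $\gamma\in R_P^+$ and positive for $\gamma\in R^+\setminus R_P^+$. In particular the stabilizer of $\rho_P$ in $W$ is $W_P$. The degree of $D$ on a curve class $d$ is $\pair{\rho_P}{d}$.

The ring $QH_T^{\bl}(G/P)$ is $H_T^{\bl}(G/P)[q_i\mid i\in I\setminus I_P]$, where $q_i=q^{\alpha_i^\vee}$ and $q^d$ has degree $2\pair{\rho_P}{d}$, with the product
\[
\zeta\star\zeta'=\sum_{v,d}\left(\int_{\MM_{0,3}(G/P,d)}\ev_1^*\zeta\cup\ev_2^*\zeta'\cup\ev_3^*\sigma^v\right)q^d\sigma_v .
\]
This product is graded, commutative and associative, has unit $1$, and reduces to the cup product at $q=0$ \cite{FP,Kim}. We abbreviate
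\[
\Lambda:=S[q_i^{\pm1}\mid i\in I\setminus I_P],\qquad \QH:=QH_T^{\bl}(G/P)[q_i^{-1}\mid i\in I\setminus I_P].
\]
The following standard facts will be used.
\begin{itemize}
\item[(F1)] (Classical Chevalley formula \cite{AF,Kumar}.) For $\alpha\in R^+$ and $u\in W/W_P$, one has $\ell(s_\alpha u)>\ell(u)$ if and only if $\pair{u\rho_P}{\alpha^\vee}>0$. Moreover,
\[
D\cup\sigma_u=-(u\rho_P)\,\sigma_u+\sum_{\alpha\in R^+,\ \ell(s_\alpha u)=\ell(u)+1}\pair{u\rho_P}{\alpha^\vee}\,\sigma_{s_\alpha u}.
\]
\item[(F2)] (\cite[Sections 3 and 4]{FW}.) The irreducible $T$-stable curves through $y_u$ are indexed by the roots $\alpha\in R$ with $\pair{u\rho_P}{\alpha^\vee}>0$. The curve $C_{u,\alpha}$ is a $\PP^1$ of class $u^{-1}\alpha^\vee$ whose fixed points are $y_u$ and $y_{s_\alpha u}$.
\item[(F3)] (\cite{FP}.) For $d\ne0$, the stack $\MM_d:=\MM_{0,2}(G/P,d)$ is empty, or smooth and proper of dimension $\dim G/P+\pair{\rho_P}{d}-1$. The maps with irreducible domain form a dense open substack. By the divisor equation, the coefficient of $q^d\sigma_v$ in $D\star\sigma_u$ is
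\[
\pair{\rho_P}{d}\int_{\MM_d}\ev_1^*\sigma_u\cup\ev_2^*\sigma^v.
\]
\item[(F4)] (Kleiman \cite{Kleiman}.) Let $M$ be a pure-dimensional complex variety mapping to a homogeneous space of a connected group, and let $\Omega$ be a subvariety of that space. The preimage in $M$ of a general translate of $\Omega$ is empty or of pure codimension $\operatorname{codim}\Omega$, and it is smooth if $M$ and $\Omega$ are. Using \'etale charts, one may take $M$ to be a Deligne-Mumford stack.
\end{itemize}

\subsection{Affine Grassmannian}\label{2c}
Let $\ag=G(\CC((z)))/G(\CC[[z]])$, and let $\BB\subset G(\CC[[z]])$ be the preimage of $B^-$ under $z\mapsto 0$. Each $\mu\in\Q$ gives a $T$-fixed point $t^\mu$, the coset of $\mu(z)$. For $x=wt_\lambda\in W_{af}^-$, put
\[
Y_x:=\ol{\BB\cdot t^{w\lambda}},\qquad \xi_x:=[Y_x]\in H^T_{2\ell(x)}(\ag).
\]
The $\xi_x$ form an $S$-basis of $H^T_{\bl}(\ag)$, and by localization the $[t^\mu]$ form an $F$-basis of $F\otimes_SH^T_{\bl}(\ag)$. The Pontryagin product comes from pointwise multiplication of loops, so it is the $S$-bilinear product with $[t^\mu]\cdot[t^\nu]=[t^{\mu+\nu}]$. Its unit is $\xi_1=[t^0]$.

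The representative $\dot w\lambda(z)$ of $wt_\lambda$ normalizes $T$. Left translation therefore defines an action of $W_{af}$ on $H^T_{\bl}(\ag)$, with $wt_\lambda(f[t^\nu])=w(f)[t^{w(\lambda+\nu)}]$ for $f\in S$. In particular,
\begin{equation}\label{translation}
t_\mu(\xi)=[t^\mu]\cdot\xi\qquad\text{for all }\xi\in H^T_{\bl}(\ag).
\end{equation}
The action of the simple reflections is classical \cite{KK,Kumar}. We recall the argument in order to fix the signs.

\begin{lemma}\label{affine}
Let $x=wt_\lambda\in W_{af}^-$ and $i\in I_{af}$. If $w^{-1}\alpha_i>0$, then $s_i(\xi_x)=\xi_x$. If $w^{-1}\alpha_i<0$, then $s_ix\in W_{af}^-$ and $s_i(\xi_x)=\xi_x-\alpha_i\xi_{s_ix}$.
\end{lemma}
\begin{proof}
Let $\mathcal P_i=\BB\cup\BB\dot s_i\BB$. The tangent space of $\mathcal P_i/\BB\simeq\PP^1$ at the base point has $T$-weight $\alpha_i$, so the two fixed points satisfy $[1]-[\dot s_i]=\alpha_i[\PP^1]$. Pull this relation back to $\mathcal P_i\times^{\BB}Y_x$ and push it forward along the action map $\pi$ to $\ag$. The result is
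\[
\xi_x-s_i(\xi_x)=\alpha_i\,\pi_*[\mathcal P_i\times^{\BB}Y_x].
\]
By the Bruhat decomposition, $\pi$ is birational onto $Y_{s_ix}$ if $s_ix$ lies in $W_{af}^-$ and is longer than $x$. Otherwise its image is $Y_x$, and the pushforward vanishes. By \eqref{length} and Lemma \ref{wall}, the first case occurs exactly when $w^{-1}\alpha_i<0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The reflection operators}\label{3}
\subsection{Construction of the operators}\label{3a}
Let $\XX:=W/W_P\times\Q/\Q_P$. For $b=(u,\eta)\in\XX$, put
\[
e_b:=q^\eta\sigma_u,\qquad |b|:=\ell(u)+\pair{\rho_P}{\eta},\qquad \omega_b:=u\rho_P.
\]
The $e_b$ form an $S$-basis of $\QH$, and $e_b$ has degree $2|b|$. The group $W_{af}$ acts transitively on $\XX$ by
\[
wt_\lambda\cdot(u,\eta):=(wu,\ \eta+u^{-1}\lambda),
\]
and $\omega_{xb}=x(\omega_b)$. For $x=wt_\lambda$, write $\bar x:=x\cdot(W_P,0)=(wW_P,\lambda+\Q_P)$. By \eqref{coord},
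\begin{equation}\label{degree}
|\bar x|=-\sum_{\gamma\in R^+\setminus R_P^+}n_\gamma(x).
\end{equation}
In the notation of Lemma \ref{wall} we have $\pair{\omega_{\bar x}}{\alpha_i^\vee}=\epsilon\pair{\rho_P}{\gamma^\vee}$. That lemma thus gives, with $\sgn 0=0$,
\begin{equation}\label{step}
|s_ib|=|b|+\sgn\pair{\omega_b}{\alpha_i^\vee}\qquad(b\in\XX,\ i\in I_{af}).
\end{equation}

\begin{definition}\label{operators}
For $i\in I_{af}$, define an $S$-linear operator $N_i$ and an additive operator $r_i$ on $\QH$ by
\[
N_ie_b:=\begin{cases}e_{s_ib}&\text{if }\pair{\omega_b}{\alpha_i^\vee}<0,\\ 0&\text{otherwise,}\end{cases}
\qquad\quad r_i(fe_b):=s_i(f)\,(e_b-\alpha_iN_ie_b)\quad(f\in S).
\]
\end{definition}

Shifting the second component of $b$ does not change $\omega_b$ and commutes with the action of $W_{af}$. Hence $r_i$ commutes with multiplication by every $q^\eta$.

\subsection{The Chevalley formula}\label{3b}
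An \emph{arrow} from $b\in\XX$ to $c\in\XX$ is a positive affine root $\beta$ such that $s_\beta b=c$ and $\pair{\omega_b}{\beta^\vee}>0$. Call the number $\pair{\omega_b}{\beta^\vee}$ its \emph{multiplicity}, and let $m(b,c)$ be the total multiplicity of the arrows from $b$ to $c$.

The next proposition is the quantum Chevalley formula of Peterson, Fulton-Woodward \cite{FW} and Mihalcea \cite{M}, written so that classical and quantum terms look alike. The proof is the transversality argument of \cite{FW}, which yields both parts together.

\begin{proposition}\label{chevalley}
\leavevmode
\begin{enumerate}
\item If $|c|\leqslant|b|$, then $m(b,c)=0$.
\item We have $D\star e_b=-\omega_be_b+Ee_b$, where $E$ is the $S$-linear operator given by
\[
Ee_b:=\sum_{|c|=|b|+1}m(b,c)\,e_c.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
Fix $b=(u,\eta)$ and $c=(v,\eta+d)$. We check (1), and the coefficient of $e_c$ in (2). A positive affine root $\alpha+k$ is an arrow from $b$ to $c$ if and only if
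\begin{equation}\label{arrow}
\pair{u\rho_P}{\alpha^\vee}>0,\qquad v=s_\alpha u,\qquad d=k\,u^{-1}\alpha^\vee .
\end{equation}
In that case $\pair{\rho_P}{d}=k\pair{u\rho_P}{\alpha^\vee}$. If $d=0$, this forces $k=0$, and both claims are contained in (F1).

Suppose $d\ne0$. Put $n:=|c|-|b|-1$ and
\[
Z:=(\ev_1,\ev_2)^{-1}\big(\ol{B^-y_u}\times\ol{By_v}\big)\subseteq\MM_d .
\]
Since $B^-B$ is open in $G$, a general element of $G\times G$ has the form $(gh^-,gh)$ with $g\in G$, $h^-\in B^-$ and $h\in B$. Translating the two Schubert varieties by it merely replaces $Z$ by $gZ$. So (F4) applies without translation, to $\MM_d$ and its boundary, and to the product of the two cells and its boundary. We conclude that $Z$ is empty or generically reduced of pure dimension $n$, and that the maps with irreducible domain which send the marked points into $B^-y_u$ and $By_v$ are dense in $Z$. By (F3), the coefficient of $e_c$ in $D\star e_b$ is $\pair{\rho_P}{d}\int_Z1$. It vanishes unless $n=0$, because $Z$ is empty if $n<0$ and $H_T^{-2n}(\pt)=0$ if $n>0$.

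We will use the following count: the maps $\PP^1\to\PP^1$ of degree $k\geqslant 1$ with prescribed values at two marked points form, up to isomorphism, a family of dimension $(2k+1)-2-1=2k-2$, provided there are any.

Let $\alpha+k$ be an arrow from $b$ to $c$. Then $k\geqslant1$, and by \eqref{arrow} and (F2), $Z$ contains the degree $k$ covers of $C_{u,\alpha}$ which send the marked points to $y_u$ and $y_v$. Hence $n\geqslant2k-2\geqslant0$, which proves (1).

Finally, let $n=0$. By the last inequality every arrow has $k=1$. It therefore has multiplicity $\pair{\rho_P}{d}$ and gives a point of $Z$ without automorphisms, namely the curve $C_{u,\alpha}$ marked at $y_u$ and $y_v$. Different arrows give different points. Conversely, $Z$ is finite and $T$-stable, so each of its points is $T$-fixed. Such a point is a map from $\PP^1$ with $T$-stable image, and it sends the marked points to the fixed points $y_u$ and $y_v$ of the two cells. Thus it covers some $C_{u,\alpha}$, with degree one by the count above. It follows that $v\neq u$, so $v=s_\alpha u$ and the point comes from the arrow $\alpha+1$. Therefore $\pair{\rho_P}{d}\int_Z1=m(b,c)$.
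\end{proof}

\subsection{The commutation relation}\label{3c}
The cancellation in the next proof is of a familiar kind; compare the dual graded graphs of \cite{LSdual} and the diamond lemmas of \cite{LNSSS}.

\begin{proposition}\label{commute}
For all $i\in I_{af}$ and $\zeta\in\QH$, we have $r_i(D\star\zeta)=D\star r_i(\zeta)$.
\end{proposition}
\begin{proof}
Both sides are $s_i$-semilinear in $\zeta$, so we may take $\zeta=e_b$. Put $h:=\pair{\omega_b}{\alpha_i^\vee}$, so that $\omega_b-s_i(\omega_b)=h\alpha_i$. The operator $E$ has integer entries, and Proposition \ref{chevalley}(2) gives
\begin{align*}
r_i(D\star e_b)&=-s_i(\omega_b)e_b+\alpha_is_i(\omega_b)N_ie_b+Ee_b-\alpha_iN_iEe_b,\\
D\star r_i(e_b)&=-\omega_be_b+\alpha_is_i(\omega_b)N_ie_b+Ee_b-\alpha_iEN_ie_b.
\end{align*}
We must therefore show that
\begin{equation}\label{commutator}
(N_iE-EN_i)\,e_b=h\,e_b.
\end{equation}
By \eqref{step}, only those $e_c$ with $|c|=|b|$ can occur on the left. Fix such a $c$. The coefficient of $e_c$ in $N_iEe_b$ is $m(b,s_ic)$ if $|s_ic|=|c|+1$, and zero otherwise. But in the latter case $|s_ic|\leqslant|b|$, so $m(b,s_ic)$ is zero as well, by Proposition \ref{chevalley}(1). Likewise, the coefficient of $e_c$ in $EN_ie_b$ is $m(s_ib,c)$ if $|s_ib|=|b|-1$, and otherwise $|s_ib|\geqslant|c|$ and both numbers vanish. In every case, then, the coefficient of $e_c$ on the left of \eqref{commutator} is
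\[
m(b,s_ic)-m(s_ib,c).
\]
Now $s_i$ permutes the positive affine roots $\beta\ne\beta_i$, and $s_{s_i\beta}=s_is_\beta s_i$. So such a $\beta$ is an arrow from $b$ to $s_ic$ if and only if $s_i\beta$ is an arrow from $s_ib$ to $c$, and the multiplicities agree. These terms cancel. The remaining root $\beta_i$ contributes only if $c=b$, and then it contributes $\max(h,0)-\max(-h,0)=h$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of main result}\label{4}
Let $\Phi$ be the $S$-linear map of Theorem \ref{P}. In the notation of Section \ref{3a}, it sends $\xi_x$ to $e_{\bar x}$ if $x\in(W^P)_{af}$, and to zero otherwise.

\subsection{Matching the reflections}\label{4a}
\begin{lemma}\label{intertwine}
For all $i\in I_{af}$, we have $\Phi\circ s_i=r_i\circ\Phi$.
\end{lemma}
\begin{proof}
By semilinearity it suffices to evaluate both sides on $\xi_x$ with $x=wt_\lambda\in W_{af}^-$. Write $w^{-1}\alpha_i=\epsilon\gamma$ as in Lemma \ref{wall}, and recall that $\pair{\omega_{\bar x}}{\alpha_i^\vee}=\epsilon\pair{\rho_P}{\gamma^\vee}$.

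If $\epsilon=1$, then $s_i$ fixes $\xi_x$ by Lemma \ref{affine}, and $r_i$ fixes $e_{\bar x}$.

If $\epsilon=-1$, then by Lemma \ref{affine} the claim reads $\Phi(\xi_{s_ix})=N_i\Phi(\xi_x)$. We use Lemma \ref{wall} and \eqref{WPaf}. When $\gamma\in R_P^+$, the left side is zero because $n_\gamma(s_ix)=n_\gamma(x)+1>0$, and the right side is zero because $\pair{\rho_P}{\gamma^\vee}=0$. When $\gamma\notin R_P^+$, the set $(W^P)_{af}$ contains both or neither of $x$ and $s_ix$, and $N_ie_{\bar x}=e_{\ol{s_ix}}$.
\end{proof}

\subsection{The centralizer of the divisor}\label{4b}
The following lemma is a form of the principle, found in \cite{M}, that the equivariant quantum product is determined by multiplication by divisors.

\begin{lemma}\label{centralizer}
Let $\tau$ be a $\Lambda$-linear operator on $\QH$ which commutes with $D\star-$. Then $\tau(\zeta)=\tau(1)\star\zeta$ for all $\zeta\in\QH$.
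\end{lemma}
\begin{proof}
In the basis $\{\sigma_v\}$, the matrix of $D\star-$ is polynomial in $q$. By (F1), at $q=0$ it is triangular with pairwise distinct diagonal entries $-v\rho_P$. Its characteristic polynomial therefore has non-zero discriminant. So $D\star-$ has distinct eigenvalues over an algebraic closure of the fraction field of $\Lambda$, and all operators commuting with it are diagonal in its eigenbasis. In particular $\tau$ commutes with $\zeta\star-$, whence $\tau(\zeta)=\tau(\zeta\star1)=\zeta\star\tau(1)$.
\end{proof}

\subsection{Final step}\label{4c}
\begin{proof}[Proof of Theorems \ref{main} and \ref{P}]
For $x\in W_{af}^-\cap(W^P)_{af}$, the formulae \eqref{length}, \eqref{WPaf} and \eqref{degree} give $|\bar x|=-\ell(x)$. Hence $\Phi$ is graded. It sends the unit $\xi_1=[t^0]$ to $1$.

Let $\mu\in\Q$. Choose any expression $t_\mu=s_{i_1}\cdots s_{i_l}$ and put $\tau:=r_{i_1}\cdots r_{i_l}$. This operator is $\Lambda$-linear, because each $r_i$ commutes with the $q^\eta$ and $t_\mu$ acts trivially on $S$. It commutes with $D\star-$ by Proposition \ref{commute}. By \eqref{translation}, Lemma \ref{intertwine} and Lemma \ref{centralizer}, every $\xi\in H^T_{\bl}(\ag)$ satisfies
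\[
\Phi([t^\mu]\cdot\xi)=\Phi(t_\mu(\xi))=\tau(\Phi(\xi))=\tau(1)\star\Phi(\xi).
\]
Taking $\xi=[t^0]$ shows that $\tau(1)=\Phi([t^\mu])$. Thus
\[
\Phi([t^\mu]\cdot\xi)=\Phi([t^\mu])\star\Phi(\xi).
\]
The $[t^\mu]$ span $F\otimes_SH^T_{\bl}(\ag)$ over $F$, and $\QH$ is a free $S$-module. It follows that $\Phi$ is multiplicative. This proves Theorem \ref{P}. For $P=B$ we have $(W^P)_{af}=W_{af}$, and we obtain Theorem \ref{main}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{AF} D. Anderson and W. Fulton, \emph{Equivariant cohomology in algebraic geometry}, Cambridge Stud. Adv. Math. 210, Cambridge University Press.

\bibitem{CCCL} K. F. Chan, K. Chan, C. H. Chow and C. H. E. Lam, \emph{Iwahori-Coulomb branches, stable envelopes, and quantum cohomology of cotangent bundles of flag varieties}, arXiv:2601.19691.

\bibitem{CCL} K. F. Chan, K. Chan and C. H. E. Lam, \emph{Quantum cohomology, shift operators, and Coulomb branches}, arXiv:2505.23340.

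\bibitem{Chow} C. H. Chow, \emph{Peterson-Lam-Shimozono's theorem is an affine analogue of quantum Chevalley formula}, Forum Math. Sigma 13 (2025), e62.

\bibitem{FP} W. Fulton and R. Pandharipande, \emph{Notes on stable maps and quantum cohomology}, in: Algebraic geometry, Santa Cruz 1995, Proc. Sympos. Pure Math. 62, Part 2, Amer. Math. Soc., 1997, 45--96.

\bibitem{FW} W. Fulton and C. Woodward, \emph{On the quantum product of Schubert classes}, J. Algebraic Geom. 13 (2004), 641--661.

\bibitem{GMP} E. Gonz\'alez, C. Y. Mak and D. Pomerleano, \emph{Affine nil-Hecke algebras and quantum cohomology}, arXiv:2202.05785.

\bibitem{GK} V. Gorbounov and C. Korff, \emph{Equivariant quantum cohomology and Yang-Baxter algebras}, arXiv:1402.2907.

\bibitem{Kato} S. Kato, \emph{Loop structure on equivariant $K$-theory of semi-infinite flag manifolds}, arXiv:1805.01718.

\bibitem{Kim} B. Kim, \emph{On equivariant quantum cohomology}, Internat. Math. Res. Notices 1996, no. 17, 841--851.

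\bibitem{Kleiman} S. L. Kleiman, \emph{The transversality of a general translate}, Compositio Math. 28 (1974), 287--297.

\bibitem{KK} B. Kostant and S. Kumar, \emph{The nil Hecke ring and cohomology of $G/P$ for a Kac-Moody group $G$}, Adv. Math. 62 (1986), 187--237.

\bibitem{Kumar} S. Kumar, \emph{Kac-Moody groups, their flag varieties and representation theory}, Progr. Math. 204, Birkh\"auser, 2002.

\bibitem{LSdual} T. Lam and M. Shimozono, \emph{Dual graded graphs for Kac-Moody algebras}, Algebra Number Theory 1 (2007), 451--488.

\bibitem{LS} T. Lam and M. Shimozono, \emph{Quantum cohomology of $G/P$ and homology of affine Grassmannian}, Acta Math. 204 (2010), 49--90.

\bibitem{LNSSS} C. Lenart, S. Naito, D. Sagaki, A. Schilling and M. Shimozono, \emph{A uniform model for Kirillov-Reshetikhin crystals I: Lifting the parabolic quantum Bruhat graph}, arXiv:1211.2042.

\bibitem{LL} N. C. Leung and C. Li, \emph{Gromov-Witten invariants for $G/B$ and Pontryagin product for $\Omega K$}, arXiv:0810.4859.

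\bibitem{M} L. C. Mihalcea, \emph{On equivariant quantum cohomology of homogeneous spaces: Chevalley formulae and algorithms}, Duke Math. J. 140 (2007), 321--350.

\bibitem{MNS} L. C. Mihalcea, H. Naruse and C. Su, \emph{Left Demazure-Lusztig operators on equivariant (quantum) cohomology and K theory}, arXiv:2008.12670.

\bibitem{Peter} D. Peterson, \emph{Quantum cohomology of $G/P$}, lectures at MIT, 1997.

\bibitem{Shi} J.-Y. Shi, \emph{Alcoves corresponding to an affine Weyl group}, J. London Math. Soc. (2) 35 (1987), 42--55.

\end{thebibliography}
\end{document}
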